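\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{define}[theorem]{Definition}

\newcommand{\mi}{\widetilde M}
\newcommand{\wls}{\widetilde\Lambda^s}
\newcommand{\RR}{\mathbf R}
\newcommand{\HH}{\mathbf H^2}
\newcommand{\eps}{\varepsilon}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}}

\begin{document}

\title[Pseudo-Anosov flows in Seifert manifolds]
{Pseudo-Anosov flows in Seifert manifolds:\\ a short proof of rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small\noindent
\underline{Abstract} $-$
We give a short proof of the theorem of Barbot and Fenley that, up to finite
covers and topological equivalence, geodesic flows are the only pseudo-Anosov
flows in closed Seifert fibered $3$-manifolds. A connectedness argument shows
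that the fiber moves no complementary component of a stable leaf off itself.
This eliminates singular orbits and branching. Contraction along stable leaves
then shows that orbits project to quasigeodesics in the base, and straightening
them gives the equivalence. The proof uses no structure theory of the orbit
space, no convergence groups, and no isotopy of foliations.\par}

\section{Introduction}

The purpose of this article is to prove by elementary means the rigidity
theorem of Barbot and Fenley for Seifert fibered spaces
\cite[Theorem A]{Ba-Fe}. Two flows are \emph{topologically equivalent} if some
homeomorphism carries the orbits of one to the orbits of the other.

\head{Theorem A} $-$ Let $\Phi$ be a pseudo-Anosov flow in a closed, connected,
Seifert fibered $3$-manifold $M$. Then the base orbifold $O$ is hyperbolic, and
there is a finite covering $M\to T^1O$ which sends oriented orbits of $\Phi$ to
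oriented orbits of the geodesic flow. In particular a finite cover of $\Phi$ is
topologically equivalent to a finite cover of the geodesic flow of a closed
hyperbolic surface.
\medskip

No orientability, transitivity or smoothness is assumed. The other theorems of
\cite{Ba-Fe} are not treated here.

The first result of this kind is due to Ghys \cite{Gh}, for Anosov flows in
circle bundles. He isotoped the stable foliation to be transverse to the
fibers, and then showed that orbits project to quasigeodesics. Barbot extended
the result to Anosov flows in Seifert manifolds \cite{Ba1,Ba2}. Brunella
\cite{Br} showed that expansive flows in Seifert manifolds are topologically
equivalent to Anosov flows, by studying the trace of the singular stable
foliation in incompressible tori.

The proof of Barbot and Fenley takes place in the leaf spaces and the orbit
space. They remove the singular orbits using axes of group actions on non
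Hausdorff trees. They then use the classification of $\RR$-covered flows into
product and skewed types, chains of lozenges, and density of periodic orbits to
obtain a convergence group. They conclude with the theorem of Gabai and
Casson--Jungreis, and with Barbot's theorem on transversely projective flows.

Our proof needs none of these tools, and it never moves a foliation or a torus
into good position. It goes as follows. Let $h$ be the covering translation of
$\mi$ given by the fiber, and call a component of the complement of a stable
leaf a \emph{sector}.

\smallskip
1) The translates of any sector $U$ cover $\mi$. If $hU$ missed $U$, any two of
them would be nested or disjoint, and this contradicts connectedness. So $hU$
meets $U$.

2) Hence if $hL\ne L$, every sector of the leaf $L$ contains $hL$ or $h^{-1}L$,
and there is no room for a third sector. It follows quickly that there are no
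singular orbits and that the leaf space is a line translated by $h$.

3) Each stable leaf now projects onto the universal cover of the base. Lift a
path of length $n$ in the base to a chain of $n$ steps in a leaf. The flow
collapses each step in bounded time, so an orbit segment joining the ends of the
chain has duration at most linear in $n$. Thus orbits project to
quasigeodesics.

4) Replacing each quasigeodesic by its geodesic gives the covering map.
\smallskip

Several ingredients come from earlier work. The conclusion of 2) is the first
half of the proof in \cite{Ba-Fe}. That the translates of a sector cover $\mi$
is a result of Fenley quoted there; we prove it directly. The rest of 1) is
modelled on the fact that, in a minimal action on a tree, a central element
with a fixed point acts trivially. The plan of straightening quasigeodesics is
that of Ghys \cite{Gh}, and the averaging used in 4) is a standard device, see
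\cite{Gr}. Step 3) is related to the fact that orbits are quasigeodesics inside
stable leaves, proved in \cite{Fe} for Anosov flows and in
\cite[\S 5]{BFP} for topological Anosov flows. Our contribution consists of
the direct arguments for 1), 2) and 3).

\section{Background}

\head{Pseudo-Anosov flows $-$ definitions}
\smallskip

We use the topological definition, as in \cite[Definition 1.1.10]{Ba-Ma}.

\begin{define}\label{def}
A continuous flow $\Phi$ without fixed points in a closed $3$-manifold $M$ is
\emph{pseudo-Anosov} if the following holds.

-- There are transverse, possibly singular, two dimensional foliations
$\Lambda^s,\Lambda^u$, saturated by orbits and intersecting along orbits. The
singular set is a finite union of periodic orbits, each of $p$-prong type for
some $p\ge3$.

-- For each $\eps>0$, points which are close enough in a local stable leaf have
forward orbits which, after reparametrization, stay $\eps$-close and are
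asymptotic. Distinct local orbits in a local stable leaf separate by a definite
amount in the past. The same holds for unstable leaves with time reversed.
\end{define}

Let $G=\pi_1(M)$ act on the universal cover $\mi$, with a lifted Riemannian
distance $d$. Let $\phi_t$ be the lifted flow and $\wls$ the lifted stable
foliation. Write $x^+=\{\phi_tx: t\ge0\}$. Unless stated otherwise, a
\emph{leaf} is a leaf of $\wls$, and a set is \emph{saturated} if it is a union
of leaves. A \emph{sector} of a leaf $L$ is a component of $\mi-L$.

A \emph{box} is a small compact chart $[0,1]^3$ in which the stable and
unstable foliations are given by the first and second coordinates. The level
sets of the first coordinate are its \emph{sheets}. We allow a singular orbit
along an edge, so that $2p$ boxes surround a point of a $p$-prong orbit.
Finitely many boxes cover $M$.

The following foundational facts hold for every pseudo-Anosov flow, and they
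are all that we quote about such flows. See \cite{Fe-Mo} and
\cite[Chapter 1]{Ba-Ma}.

\begin{itemize}
\item[(F1)] $\mi$ is homeomorphic to $\RR^3$, and $\phi_t$ is topologically a
product. In particular orbits are closed subsets of $\mi$, and the flow is
\emph{proper}: for $K$ compact, $\phi_tK\cap K=\emptyset$ when $|t|$ is large.
\item[(F2)] A leaf is closed in $\mi$. It has two sectors if it is regular, and
$p$ sectors if it contains a $p$-prong orbit. It meets a box in at most one
sheet, and the two sides of that sheet lie in different sectors.
\item[(F3)] In $M$, the regular leaves of $\Lambda^s$ are planes, open annuli
or open M\"obius bands, and the half leaves issuing from a singular orbit are
half open annuli. In particular none of these is contained in a finite union of
sheets.
\item[(F4)] $\Phi$ has a periodic orbit.
\end{itemize}

Call $(x,y)\in\mi\times\mi$ a \emph{stable pair} if $x$ and $y$ lie in the same
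leaf. Definition \ref{def} lifts to the following two properties.

\begin{itemize}
\item[(D1)] For every stable pair, $d(\phi_tx,y^+)\to0$ as $t\to+\infty$.
\item[(D2)] For every $\eps>0$ there is $\delta>0$ such that every stable pair
with $d(x,y)<\delta$ satisfies $d(\phi_tx,y^+)<\eps$ for all $t\ge0$.
\end{itemize}

\noindent
For (D1), join $x$ to $y$ by a chain of nearby points in their leaf. For (D2),
note that by (F2) nearby points of one leaf lie in one local leaf.

\head{Remark} $-$ The definition printed in \cite{Ba-Fe} mentions only
asymptotic behavior. As explained in \cite[Remark 1.1.11]{Ba-Ma}, separation in
the past is tacitly assumed in such definitions and has to be added. Property
(D2) asks for nothing more. Indeed, let $\eps$ be small and suppose that no
backward ray stays within $\eps$ of another orbit of its leaf. If (D2) fails,
there are stable pairs with $d(x_n,y_n)\to0$ and first times $t_n$ at which
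$d(\phi_{t_n}x_n,y_n^+)=\eps$, this distance being attained at $\phi_{s_n}y_n$.
Then $t_n\to\infty$, and $s_n\to\infty$ by properness. Up to a subsequence and
the action of $G$, the pairs $(\phi_{t_n}x_n,\phi_{s_n}y_n)$ converge to a pair
$(x,y)$ in one local leaf. The point $x$ is at distance $\eps$ from the orbit
of $y$, and its backward ray stays within $\eps$ of that orbit, a
contradiction.

\head{Sectors}
\smallskip

A sector $U$ of $L$ is open and saturated. Every sector of $L$ accumulates on
$L$, so both $U\cup L$ and $\mi-U$ are connected.

\begin{lemma}\label{table}
Let $U,V$ be sectors of distinct leaves $L,F$ respectively.
\begin{itemize}
\item[(a)] If $F\not\subset U$ and $L\not\subset V$, then $U\cap V=\emptyset$.
\item[(b)] If $F\not\subset U$ and $L\subset V$, then $U\subset V$.
\item[(c)] If $F\subset U$ and $L\subset V$, then $U\cup V=\mi$.
\end{itemize}
Hence any two sectors are disjoint, are nested, or cover $\mi$.
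\end{lemma}

\begin{proof}
If $F\not\subset U$, the connected set $U\cup L$ misses $F$, so it lies in the
sector of $F$ containing $L$. This gives (a) and (b). If $F\subset U$, the same
applies to $\mi-U$, which gives (c).
\end{proof}

\head{Uniform contraction}
\smallskip

Call a set of stable pairs \emph{cocompact} if it is contained in $GZ_0$ for
some compact set $Z_0$ of stable pairs. This is more than a bound on $d(x,y)$,
because in general a limit of stable pairs need not be a stable pair.

\begin{lemma}\label{contract}
Let $Z$ be cocompact and $\eps>0$. There is $T>0$ such that
$d(\phi_tx,y^+)<\eps$ for all $(x,y)\in Z$ and all $t\ge T$.
\end{lemma}

\begin{proof}
Take $\delta$ from (D2). By (D1), each $(x,y)\in Z_0$ admits $a,b\ge0$ with
$d(\phi_ax,\phi_by)<\delta$. The same $a,b$ serve for nearby pairs, so finitely
many choices serve for all of $Z_0$. Let $T$ exceed all these $a$, and apply
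(D2).
\end{proof}

\begin{corollary}\label{parallel}
\emph{(a)} Let $Z$ be cocompact and let $\alpha,\beta$ be orbits. If for every
$x\in\alpha$ there is $y\in\beta$ with $(x,y)\in Z$, then $\alpha=\beta$.

\emph{(b)} If $g\in G-\{1\}$ preserves a leaf $L$, then $\{(x,gx):x\in L\}$ is
not cocompact.
\end{corollary}

\begin{proof}
(a) Given $x\in\alpha$ and $\eps>0$, apply the lemma at $\phi_{-T}x$ to get
$d(x,\beta)<\eps$. Since $\beta$ is closed, $x\in\beta$.

(b) Otherwise $g$ preserves every orbit in $L$, by (a). Take an orbit
$\beta\subset L$ and $x\in L-\beta$. Then $d(\phi_tx,\beta)$ is a positive
periodic function of $t$, contrary to (D1).
\end{proof}

\section{The action of the fiber}\label{action}

In this section $h$ generates an infinite cyclic normal subgroup of $G$. Thus
$ghg^{-1}=h^{\pm1}$ for all $g\in G$. The first lemma, due to Fenley, does not
involve $h$.

\begin{lemma}\label{cover}
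The $G$-translates of any sector $U$ cover $\mi$.
\end{lemma}

\begin{proof}
Let $C$ be the complement of their union. It is closed, saturated and
$G$-invariant. Cover $M$ by finitely many boxes and lift them to $\mi$.

In each box the sheets contained in $C$ form a closed interval, possibly empty
or degenerate. For suppose that a sheet lies in a translate $V$ of $U$, and
between two sheets of $C$. Its leaf lies in $V$, and separates these two sheets
by (F2). But they both lie in the connected set $\mi-V$.

Each point of the frontier $\partial C$ is a limit of points outside $C$ which
lie in a single box, so it belongs to an end sheet of the interval of that box.
Therefore $\partial C$ projects into finitely many sheets in $M$.

Suppose $C\ne\emptyset$. The singular orbits do not disconnect $\mi$, so
$\partial C$ contains a non singular point. Since $C$ is saturated, membership
in $\partial C$ propagates along local leaves away from the singular orbits. So
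$\partial C$ contains a regular leaf or a half leaf of a singular leaf. This
contradicts (F3).
\end{proof}

\begin{lemma}\label{meet}
Every sector $U$ satisfies $hU\cap U\ne\emptyset$.
\end{lemma}

\begin{proof}
Suppose not. By normality $hV\cap V=\emptyset$ for every translate $V$ of $U$.
Two translates cannot cover $\mi$: they would share a point $y$, and $hy$ would
lie in neither. So any two are nested or disjoint, by Lemma \ref{table}.

By Lemma \ref{cover}, finitely many translates cover a path from a point $x$ to
$hx$. The maximal ones among them are disjoint open sets, so one of them
contains the whole path. It then contains $x$ and $hx$, a contradiction.
\end{proof}

\begin{proposition}\label{line}
The flow has no singular orbits, and the set of stable pairs is closed in
$\mi\times\mi$. The two sectors of each leaf $L$ can be labelled so that
$hL\subset L^+$ and $h^{-1}L\subset L^-$. The open saturated sets
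\[
S_n(L)=h^{-n}L^+\cap h^nL^-,\qquad n\ge1,
\]
increase with $n$, exhaust $\mi$, and satisfy
\begin{equation}\label{slab}
h^kS_n(L)\cap S_n(L)=\emptyset\quad\text{for } |k|\ge2n .
\end{equation}
\end{proposition}

\begin{proof}
{\bf Step 1} $-$ Leaves which are moved by $h$.

Suppose $hL\ne L$. Any sector $U$ of $L$ meets $hU$, so by Lemma
\ref{table}(a) either $hL\subset U$ or $L\subset hU$. That is, every sector of
$L$ contains $hL$ or $h^{-1}L$. Hence $L$ has exactly two sectors,
$L^+\supset hL$ and $L^-\supset h^{-1}L$, and $L$ is regular.

Lemma \ref{table}(b) gives $hL^+\subset L^+$ and $h^{-1}L^-\subset L^-$. So the
sets $h^{-n}L^+$ and $h^nL^-$, $n\ge1$, increase with $n$ and contain $L$. For
$k\ge2n$ we have $h^kS_n(L)\subset h^nL^+$, whereas $S_n(L)\subset h^nL^-$.
This proves \eqref{slab} for $L$.

\head{Step 2} $-$ Every leaf is moved by $h$.

Let $X$ be the union of the $h$-invariant leaves. It is $G$-invariant. If
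$hL\ne L$, then the neighborhood $S_1(L)$ of $L$ misses $X$, by \eqref{slab}.
So $X$ is closed. Since $M$ is compact, the stable pairs $(x,h^{\pm1}x)$ with
$x\in X$ form a cocompact set. By Corollary \ref{parallel}(b), $X$ is empty.
Thus Step 1 applies to all leaves, and there are no singular orbits.

\head{Step 3} $-$ Exhaustion.

Fix $L$, and let $x$ be in the closure of the open set
$W=\bigcup_{n\ge1}h^{-n}L^+$. Let $F$ be the leaf of $x$, and let
$N\subset S_1(F)$ be a connected neighborhood of $x$. By \eqref{slab}, the
saturated set $S_1(F)$ meets $h^{-n}L$ for at most two values of $n$. So for
large $n$ the set $N$ meets $h^{-n}L^+$ and misses $h^{-n}L$, which forces
$N\subset h^{-n}L^+$. Therefore $W$ is closed, and $W=\mi$. In the same way
$\bigcup_{n\ge1} h^nL^-=\mi$. Hence the $S_n(L)$ exhaust $\mi$, and
\begin{equation}\label{ends}
h^nx\in L^+\ \text{ and }\ h^{-n}x\in L^-
\quad\text{for each $x\in\mi$ and all large } n.
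\end{equation}

\head{Step 4} $-$ The set of stable pairs is closed.

Let $L\ne F$ be leaves. By \eqref{ends}, $L^+$ meets $F^+$ and $L^-$ meets
$F^-$. So Lemma \ref{table}(a) shows that
\[
F\subset L^+\iff L\subset F^-.
\]
Exchanging $L$ and $F$ if necessary, assume that these inclusions hold. The
open sets $L^+$ and $F^-$ cover $\mi$ by Lemma \ref{table}(c), so they share a
leaf $E$. The same equivalence gives $L\subset E^-$ and $F\subset E^+$. Thus
$E^-\times E^+$ is a neighborhood of $L\times F$ containing no stable pair.
\end{proof}

\section{Straightening the orbits in Seifert fibered spaces}

This section completes the proof of Theorem A.

We use the standard description of Seifert manifolds with universal cover
$\RR^3$ \cite[\S\S 2--3]{Sc}. The regular fiber $h$ generates an infinite
cyclic normal subgroup of $G$. The base orbifold is $O=B/\Gamma$, where $B$ is
the Euclidean or the hyperbolic plane, and $\Gamma=G/\langle h\rangle$ is a
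discrete cocompact group of isometries of $B$. The Seifert fibration lifts to
an equivariant fibration by lines $q:\mi\to B$, and
$\mi/\langle h\rangle\to B$ is a circle bundle. Put
\[
\rho(x,y)=d_B(q(x),q(y)),\qquad
P_R=\{\text{stable pairs }(x,y):\rho(x,y)\le R\}.
\]

\begin{lemma}\label{base}
Every leaf projects onto $B$, every $P_R$ is cocompact, and $B=\HH$.
\end{lemma}

\begin{proof}
By \eqref{ends} every fiber of $q$ meets both sectors of a leaf $L$, so it
meets $L$.

Choose a compact set $K$ with $GK=\mi$, and a compact set $K'$ whose
$\langle h\rangle$-translates cover $\{y:\rho(y,K)\le R\}$. Both lie in some
$S=S_n(L)$. Let $(x,y)\in P_R$ with $x\in K$, and choose $k$ with $y\in h^kK'$.
As $S$ is saturated, $y\in S\cap h^kS$, so $|k|<2n$. The set of such pairs is
therefore relatively compact, and it is closed by Proposition \ref{line}. Its
$G$-translates cover $P_R$.

By (F4), some $g\in G$ of infinite order preserves a leaf $L$. If $B$ were
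Euclidean, a power $g^m\ne1$ would act on $B$ as a translation. The pairs
$(x,g^mx)$ with $x\in L$ would then lie in a single $P_R$, contrary to
Corollary \ref{parallel}(b).
\end{proof}

\begin{proposition}\label{qg}
There is $A\ge1$ such that for all $x\in\mi$ and $t\ge0$,
\[
t/A-A\ \le\ \rho(x,\phi_tx)\ \le\ At+A .
\]
\end{proposition}

\begin{proof}
The upper bound follows from compactness of $M$. In the rest of the proof all
distances are measured with $\rho$. Since $q$ is uniformly continuous, Lemmas
\ref{contract} and \ref{base} give for each $R$ a time $T(R)$ such that
\begin{equation}\label{catch}
(x,y)\in P_R,\ \ t\ge T(R)\quad\Longrightarrow\quad
\phi_tx\text{ is within $1$ of a point of }y^+ .
\end{equation}
Use this with $R=1$, and use the upper bound for times $t\le T(1)$. We obtain
$R_0$ such that, for $(x,y)\in P_1$, every point of $x^+$ is within $R_0$ of a
point of $y^+$. Let $T=T(R_0+1)$. Finally, since $P_1$ is cocompact and the
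flow is proper, there is $T_0$ such that $\rho(y,\phi_uy)\le1$ implies
$|u|\le T_0$.

Now fix $x$ and $t\ge0$, and let $n=\lfloor\rho(x,\phi_tx)\rfloor+1$. The leaf
of $x$ projects onto $B$, so it contains points
\[
x=x_0,\ x_1,\ \dots,\ x_n=\phi_tx\qquad\text{with }\rho(x_i,x_{i+1})\le1 .
\]
We claim that $\phi_{iT}x$ is within $1$ of a point of $x_i^+$. This is clear
for $i=0$. If it holds for $i<n$, then $\phi_{iT}x$ is within $R_0+1$ of a
point $w\in x_{i+1}^+$. By \eqref{catch}, $\phi_{(i+1)T}x$ is within $1$ of a
point of $w^+\subset x_{i+1}^+$. This proves the claim.

For $i=n$ it says that $\phi_{nT}x$ is within $1$ of $\phi_sx$ for some
$s\ge t$. Hence
\[
t\ \le\ s\ \le\ nT+T_0\ \le\ T\rho(x,\phi_tx)+T+T_0 .\qedhere
\]
\end{proof}

So the curves $t\mapsto q(\phi_tx)$ are uniform quasigeodesics in $\HH$. By the
Morse lemma \cite[III.H.1.7 and III.H.3.1]{Br-Ha}, each has two distinct ideal
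points $e^-(x),e^+(x)$, and lies within a uniform Hausdorff distance $D$ of the
oriented geodesic $\ell(x)$ from $e^-(x)$ to $e^+(x)$. Its two halves likewise
stay within $D$ of the geodesic rays from $q(x)$ to $e^\pm(x)$. With
Proposition \ref{qg}, this shows that $q(\phi_tx)\to e^\pm(x)$ in the closed
disc as $t\to\pm\infty$, locally uniformly in $x$. Thus $e^+$ and $e^-$ are
continuous. They are equivariant. By (D1) and its unstable counterpart, $e^+$
is constant on stable leaves and $e^-$ is constant on unstable leaves.

\begin{lemma}\label{inj}
If $x,y$ lie in one box and $\ell(x)=\ell(y)$, then they lie in one orbit.
\end{lemma}

\begin{proof}
Take $z$ in the stable leaf of $x$ and in the unstable leaf of $y$. Then
$e^+(z)=e^+(x)$ and $e^-(z)=e^-(y)$, so $\ell(z)=\ell(x)=\ell(y)$. Every point
of the orbit of $x$ therefore forms a pair in $P_{2D}$ with some point of the
orbit of $z$. By Corollary \ref{parallel}(a) these orbits coincide. The same
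argument for the reversed flow, which is also pseudo-Anosov, shows that the
orbits of $y$ and $z$ coincide.
\end{proof}

\begin{proof}[Proof of Theorem A]
Given $x$, identify $\ell(x)$ with $\RR$ by an orientation preserving isometry.
Let $u(t)$ be the orthogonal projection of $q(\phi_tx)$ to $\ell(x)$. By
Proposition \ref{qg} there is $\tau>0$, independent of $x$ and $t$, such that
\[
|u(t+s)-u(t)|\ \ge\ s/A-A-2D\ >\ 0\qquad\text{for all } s\ge\tau .
\]
Since $u$ is continuous and $u(t+s)\to+\infty$ as $s\to+\infty$, we get
$u(t+\tau)>u(t)$.

Let $f(x)\in T^1\HH$ be the positive unit tangent vector to $\ell(x)$ at the
point $\frac1\tau\int_0^\tau u(s)\,ds$. This does not depend on the choice of
origin in $\ell(x)$, and $f:\mi\to T^1\HH$ is continuous and equivariant. The
vector $f(\phi_tx)$ is based at $\frac1\tau\int_t^{t+\tau}u(s)\,ds$, whose
derivative in $t$ is $(u(t+\tau)-u(t))/\tau>0$. So $f$ maps each orbit
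homeomorphically onto an orbit of the geodesic flow, preserving its direction.
By Lemma \ref{inj}, $f$ is injective in each box. As there are no singular
orbits, every point is interior to a box, and $f$ is a local homeomorphism by
invariance of domain.

Let $\Gamma_0$ be a torsion free subgroup of finite index in $\Gamma$
\cite[\S 2]{Sc}, and let $G_0$ be its preimage in $G$. Then $f$ induces a local
homeomorphism
\[
\mi/G_0\longrightarrow T^1(\HH/\Gamma_0)
\]
between closed connected manifolds, hence a finite covering. The lift of $\Phi$
to $\mi/G_0$ has the same oriented orbits as the lift of the geodesic flow of
the closed hyperbolic surface $\HH/\Gamma_0$. This proves the last assertion of
the theorem. It also shows that $f$ is a covering map.

It remains to descend to $M$. Suppose that $g\in G$ has non trivial image in
$\Gamma$ and fixes a unit vector at $b\in\HH$. Then $g$ acts as a reflection,
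so it reverses the circle $T^1_b\HH$. This circle generates $\pi_1(T^1\HH)$, so
its preimage under $f$ is a line. The covering translation $g$ reverses this
line and hence has a fixed point, which is impossible. Therefore $\Gamma$ acts
freely on $T^1\HH$, and $f$ induces the required finite covering
$M\to T^1\HH/\Gamma=T^1O$.
\end{proof}

\section{Questions and comments}

\noindent
1) One prongs.

The hypothesis $p\ge3$ enters through the facts (F1)--(F4), and through Step 1
of Proposition \ref{line}, where a singular leaf has too many sectors. It
cannot be dropped: one prong pseudo-Anosov flows in Seifert manifolds are
constructed in \cite{Ba-Fe}.

\medskip\noindent
2) Free Seifert pieces.

Section \ref{action} uses only that $\langle h\rangle$ is normal in the whole
fundamental group. For a Seifert piece of a torus decomposition, one only has
normality in the group of the piece, and Lemma \ref{cover} is not available for
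that subgroup. Is there a relative form of Lemma \ref{meet} which would shorten
the analysis of free pieces in \cite{Ba-Fe2}?

\end{document}
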